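\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Logarithmic Enhancement of the Velocity Tail of Domain Walls in
Phase-Ordering Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed distribution of domain walls driven by their own curvature (model A
dynamics in the sharp-interface limit) is generally taken to have the tail
$P_v(v)\sim v^{-(d+2)}$. For space dimension $d\ge3$ this form misses the
dominant process, the recoil of a wall after a neck has pinched off. We prove
that a nondegenerate pinch with $k$ flat directions contributes
$A_k\,v^{-(d+2)}(\ln v)^k$, in the sense of the cumulative distribution, and we
find the universal amplitude $A_k$ exactly. No symmetry or closure approximation
is assumed. For generic closed walls in $d=3$, pinches give a tail
$v^{-5}\ln v$ with a coefficient proportional to their number. For gaussian
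random initial conditions we prove that the averaged tail is at least of order
$v^{-(d+2)}(\ln v)^{d-2}$, which rules out the pure power law in every
dimension $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}
A system with a nonconserved scalar order parameter coarsens through the motion
of its domain walls \cite{Review}. Once the walls are thin compared with the
domain scale $L(t)$, they move along their normals at a speed $v$ equal, in
suitable units, to the total curvature $K$ \cite{AC}. The distribution $P_v(v)$
of these speeds is a simple probe of the small-scale structure of the pattern.

Mazenko \cite{Maz97} found, within a gaussian closure, that the speeds of point
defects have a power-law tail. Bray \cite{Bray} explained such tails by a scaling
argument in which the fast defects belong to small structures that are about to
vanish. For nonconserved walls in $d$ dimensions he obtained
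\begin{equation}
P_v(v)\sim\frac{1}{v\,(vL)^{d+1}}\ ,
\label{bray}
\end{equation}
and he recovered the same form from the gaussian closure. Later calculations for
strings and vortices \cite{Maz99,QM} have agreed with his exponents. These
treatments all rest on a closure or on an assumed morphology.

Here we derive the tail from the equation of motion $v=K$ itself. Let $W(V)$ be
the area of wall moving faster than $V$, integrated over a window of time.
Unbounded speeds occur only at singularities of the motion, or `events'. At an
event of type $k$, with $0\le k\le d-2$, the wall approaches a shrinking cylinder
$S^q\times\mathbb R^k$, where $q=d-1-k$. Type $0$ is the vanishing of a domain,
and type $1$ in $d=3$ is the pinching of a neck. Our main result is that each
nondegenerate event contributes
\begin{equation}
W(V)=\left[\frac{A_k}{d+1}+o(1)\right]\frac{(\ln V)^k}{V^{d+1}}\ ,
\qquad V\to\infty\ ,
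\label{main}
\end{equation}
where $A_k$ depends only on $d$ and $k$ and is given by (\ref{A0}) and
(\ref{Ak}). A degenerate event contributes infinitely more. Vanishing domains,
on which (\ref{bray}) is based, are therefore subdominant whenever pinches occur.

The proof builds on recent work on mean curvature flow. Angenent and
Vel\'azquez \cite{AV} found the shape of a pinching neck with rotational symmetry,
and Sun, Wang and Xue \cite{SX,SWX} removed the symmetry. Bamler and Lai \cite{BL}
classified the local shapes that can occur near an event. Daniels-Holgate,
Hershkovits and Sz\'ekelyhidi \cite{DHS} showed that nondegenerate events are
generic, and obtained estimates on the flow that follows them. Closest to our
calculation is the work of Fang, Han and Wang \cite{FHW}. For mean-convex walls
($K>0$) and $k=1$ they bound the speed at distance $r$ from a nondegenerate pinch
by a constant times $r^{-1}\ln(1/r)$, and show that the local shapes are
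self-similar. The result (\ref{main}) requires the sharp constant in such a bound,
for every $k$, and the whole velocity field near the receding tips. We obtain both
from a maximum principle.

Section II gives a heuristic argument for the logarithm. Section III, which does
not depend on that argument, proves (\ref{main}). In section IV we deduce the exact
tail for generic samples and a lower bound for averages over random initial
conditions. We do not prove a matching upper bound for these averages. Section V
offers a conjecture for vector fields.

\section{Scaling Approach}
\subsection{Vanishing Domains}
Write $\Gamma_t$ for the wall at time $t$. For a window $t_1<t<t_2$ we define
\begin{equation}
W(V)=\int_{t_1}^{t_2}dt\ {\rm Area}\,\{X\in\Gamma_t:\ v(X,t)>V\}\ .
\label{W}
\end{equation}
The ratio $W(V)/W(0)$ is the area-weighted probability that $v>V$ during the
window. The law (\ref{bray}) corresponds to $W\sim V^{-(d+1)}$. Our statements
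about $P_v$ are always shorthand for the corresponding statements about $W$.

Let $S_j=2\pi^{j/2}/\Gamma(j/2)$ be the area of the unit sphere in $\mathbb R^j$,
so that $S_1=2$. A spherical domain of radius $r$ has $v=(d-1)/r$, and spends a
time $r\,dr/(d-1)$ in the interval $dr$. Integrating its area over $r<(d-1)/V$
gives (\ref{main}) with $k=0$ and
\begin{equation}
A_0=S_d\,(d-1)^d\ .
\label{A0}
\end{equation}
This is the process considered in \cite{Bray}.

\subsection{Pinching Necks}
Place a pinch at the origin of space and time, and write $X=(x,y)$, with
$y\in\mathbb R^k$ along the axis and $x\in\mathbb R^{q+1}$ transverse to it. At
$t=0$ the wall has a cusp, $|x|^2\simeq q|y|^2/[2\ln(1/|y|)]$ \cite{AV,SWX}.
Suppose, heuristically, that each cross-section then shrinks like an independent
$q$-sphere. The section at $y$ disappears at the time
\begin{equation}
T(y)\simeq\frac{|y|^2}{4\ln(1/|y|)}\ ,
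\end{equation}
so the tip left by the pinch recedes at the speed
$1/|\nabla T|\simeq2\ln(1/|y|)/|y|$. This exceeds $V$ out to
$|y|\simeq2V^{-1}\ln V$.

The fast part of the wall has transverse size $1/V$, and so it sweeps out a volume
of order $V^{-d}(\ln V)^k$. A volume $d^dX$ swept at speed $v$ contributes
$d^dX/v$ to (\ref{W}). Hence $W\sim V^{-(d+1)}(\ln V)^k$. For $t<0$, by contrast,
the part of the neck thinner than $1/V$ reaches only to
$|y|\sim V^{-1}(\ln V)^{1/2}$. The tail thus comes from the motion {\em after} the
pinch.

This argument cannot give the amplitude, because the cross-sections are not
independent near the tip. We shall find that the tip is a steadily translating
cap. An analogous cap appears after a symmetric neckpinch in Ricci flow \cite{ACK}.

\section{Calculation of the Tail using the Arrival Time}
\subsection{Preliminaries}
By a flow we mean a unit-regular, cyclic, integral Brakke flow that starts from a
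smooth closed embedded wall. This is the standard continuation of $v=K$ through
singularities \cite{Ilm}. An event of type $k$ is a singular point, taken to be
$X=0$, $t=0$, whose tangent flow (the limit of parabolic magnifications) is the
cylinder $|x|^2=-2qt$ with multiplicity one. In this section $W$ counts only the
wall in a small fixed space-time neighborhood of one event. Positive constants
$C$ and $c$ may depend on the flow and may change from line to line. We use three
known results.

(a) {\em Local structure} (\cite{BL}, Secs.~1.2 and 1.3). Near the event the wall
is $\Gamma_t=\{u=t\}$ for a continuous function $u(X)$, the arrival time. At
regular points $u$ is smooth and the velocity is $\nabla u/|\nabla u|^2$. All
nearby singular points are events. Call an ancient flow a {\em model of type $k'$}
if it tends, on large scales, to a shrinking cylinder of type $k'$. Every model is
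convex, noncollapsed, and rotationally symmetric about a $k'$-plane parallel to the
axis of that cylinder. Parabolic magnifications about points tending to the event
have convergent subsequences, and each limit is empty, a static plane, or a model
of type $k'\le k$. Finally, near any regular point close enough to the event, the
flow magnified by $K$ is as close as we please to a model, in any fixed number of
derivatives.

(b) {\em Shape before the pinch} (\cite{SX}, Theorem 1.3). Let $k\ge1$. There are a
constant $\kappa>0$ and an orthogonal projector $Q$ on $\mathbb R^k$ with the
following property. For small $\rho$ put
\begin{equation}
\tau=\ln(1/\rho^2)\ ,\qquad b=\kappa\rho\sqrt\tau\ .
\end{equation}
At $t=-\rho^2$ the wall in $|X|\le4b$ is a single tube
$|x|=\rho R(x/|x|,y/\rho)$, where
\begin{equation}
R(\omega,Y)=\left[2q\left(1+\frac{|QY|^2}{2\tau}\right)\right]^{1/2}
+O(\tau^{-3/4})\ .
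\label{normal}
\end{equation}
The error bound also holds for first derivatives in $\omega$ and $Y$. The event is
{\em nondegenerate} if $Q=1$, and degenerate otherwise. Events of type $0$ count as
nondegenerate.

(c) {\em Isolation} (\cite{SWX}, Theorem 1.1). A nondegenerate event with $k\ge1$
is the only singular point in some space-time neighborhood. Across it a piece
$S^q\times B^k$ of the wall is replaced by $B^{q+1}\times S^{k-1}$, where $B^j$ is
the $j$-dimensional ball.

We also need the regularity of $u$. For mean-convex walls it is given in
\cite{CM16}, and the local version follows from (a). The curvature estimates of
\cite{HK} apply to the models. Hence the $j$th derivatives of the curvature are
$O(K^{j+1})$ at regular points and, by pseudolocality \cite{INS}, such points lie
at parabolic distance at least $c/K$ from the singular set. It follows that
$|\nabla u|=1/K$ tends to zero at the singular set, and that at regular points
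\begin{equation}
|D^2u|\le M\ ,\qquad |D^3u|\le M/|\nabla u|\ ,
\label{M}
\end{equation}
for some constant $M\ge1$. The singular set has codimension at least two
\cite{White97}, so almost every line misses it. Therefore $\nabla u$ is
$M$-Lipschitz throughout the neighborhood, and vanishes exactly at the singular
points.

Let $\nu=\nabla u/|\nabla u|$ be the normal and $\Pi=1-\nu\nu^{T}$ the tangential
projector. The law $v=K$ reads
\begin{equation}
{\rm tr}\,(\Pi D^2u)=-1\ .
\label{eom}
\end{equation}
With $\epsilon=1/V$ and $\Lambda=\ln V$, the coarea formula turns (\ref{W}) into
\begin{equation}
W(V)=\int_{|\nabla u|<\epsilon}|\nabla u|\ d^dX\ .
\label{coarea}
\end{equation}

For $k=0$ this is enough. The functions $\epsilon^{-2}u(\epsilon Z)$ converge to
$-|Z|^2/2q$, and by (\ref{M}) their gradients converge too. Thus
$\nabla u=-X/q+o(|X|)$, so the event is isolated and (\ref{coarea}) gives
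(\ref{main}) with the amplitude (\ref{A0}). From now on $k\ge1$.

\subsection{The Neck before the Pinch}
Equation (\ref{normal}) determines the normal to the tube, but we need the speed as
well. Take a point $X$ on the tube with $|X|\le3b$, put $\ell=|\nabla u(X)|$, and
fix a small $\delta$. Over a disc of radius $\delta\min(\ell,|x|)$, the tube and
the round cylinder through $X$ are graphs whose slopes differ by $o(1)$ as
$\rho\to0$. The curvature of a graph is the divergence of a smooth function of its
slope. The two curvatures, averaged over the disc, therefore differ by
$o(1)/[\delta\min(\ell,|x|)]$. That of the cylinder is $q/|x|$. That of the tube is
$[1+O(\delta)]/\ell$, since $\nabla u$ is Lipschitz. Letting $\rho\to0$ and then
$\delta\to0$ gives $\ell=[1+o(1)]\,|x|/q$.

The normal points into the tube, because $u(0)=0>-\rho^2$. Its axial part is
$[1+o(1)]\nabla_YR$, where $\nabla_YR=qQY/(\tau R)+O(\tau^{-3/4})$. Hence,
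uniformly on the tube for $|X|\le3b$,
\begin{equation}
|\nabla u|=[1+o(1)]\,\frac{|x|}{q}\ ,\qquad
\nabla_yu=\frac{Qy}{\tau}+o\!\left(\frac{b}{\tau}\right)\ .
\label{tube}
\end{equation}

The interior of the tube is swept at later times. Let
${\cal T}_\rho=\{u\ge-\rho^2,\ |X|\le2b\}$ be this solid tube. On it,
\begin{equation}
|x|\le C\rho\ ,\qquad |u|\le C\rho^2\ ,\qquad |\nabla u|\le C\rho\ .
\label{solid}
\end{equation}
The first bound follows from (\ref{normal}). For the second, we maximize $u$ over
a cross-section at fixed $y$, as in \cite{CM18}. At the maximum $\nabla_xu=0$, so
by (\ref{M}) the maximum exceeds the boundary value $-\rho^2$ by at most
$C\rho^2$. Outside the tube $u<-\rho^2$, so $u\le C\rho^2$ in the whole ball
$|X|\le3b$. The third bound then follows from
$C\rho^2\ge u(X+\rho\nu)\ge-\rho^2+\rho|\nabla u(X)|-M\rho^2/2$.

\subsection{The Axial Gradient}
The central step is to carry the second relation in (\ref{tube}) from the surface
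of the tube to its interior. Write $s=|\nabla u|$, and define at regular points
\begin{equation}
{\cal L}\phi={\rm tr}\,(\Pi D^2\phi)-\frac2s\,(\Pi D^2u\,\nu)\cdot\nabla\phi\ .
\end{equation}
This is the linearization of (\ref{eom}). It is the usual operator for ratios of
Jacobi fields (see, e.g., \cite{CM26}), written in terms of $u$. Differentiating
(\ref{eom}) shows that ${\cal L}$ annihilates each component of $\nabla u$. Using
the chain rule for $s$, and then the Cauchy--Schwarz inequality with (\ref{eom}),
we have
\begin{equation}
{\cal L}(\partial_iu)=0\ ,\qquad {\cal L}u=-1\ ,\qquad
{\cal L}s=\frac{{\rm tr}\,[(\Pi D^2u\,\Pi)^2]}{s}\ge\frac{1}{(d-1)s}\ .
\label{L}
\end{equation}
The drift in ${\cal L}$ can be as large as $2M/s$, which is unbounded where the
wall is fast. The last relation in (\ref{L}) allows us to compensate for this.

Fix $X_0=(x_0,y_0)$ in ${\cal T}_\rho$ with $|X_0|\le b$. Measure lengths in units
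of $\rho$ and times in units of $\rho^2$, which leaves (\ref{eom}) and $M$
unchanged. Define
\begin{equation}
g=\sqrt{1+|y-y_0|^2}\ ,\qquad h=g-\beta s+\gamma u\ ,\qquad \psi=e^h\ ,
\end{equation}
with $\beta=2(d-1)M$ and $\gamma=d+(1+\beta M)^2$. Since $|\nabla g|\le1$ and
$D^2g\le1$, we have ${\cal L}g\le d-1+2M/s$. The terms in $1/s$ then cancel, and
${\cal L}h\le d-1-\gamma$. Also $|\Pi\nabla h|\le1+\beta M$. Therefore
\begin{equation}
{\cal L}\psi=\psi\left({\cal L}h+|\Pi\nabla h|^2\right)\le-\psi<0\ .
\label{super}
\end{equation}
By (\ref{solid}), $c\,e^g\le\psi\le C\,e^g$ on ${\cal T}_\rho$.

Let $\Omega$ be the part of ${\cal T}_\rho$ with $|y-y_0|\le\tau^{1/4}$. Because
$b=\kappa\sqrt\tau\gg\tau^{1/4}$, its boundary consists of a piece of the tube and
the ends $|y-y_0|=\tau^{1/4}$. On the tube, (\ref{tube}) gives
$|\nabla_yu-Qy_0/\tau|\le\eta\,\tau^{-1/2}$, where $\eta\to0$ as $\rho\to0$,
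uniformly in $X_0$. On the ends, (\ref{solid}) bounds the same difference by $C$.
For a unit vector $e\in\mathbb R^k$ and a number $\alpha\ge e\cdot Qy_0/\tau$,
consider
\begin{equation}
\Phi=e\cdot\nabla_yu-\alpha-\eta\,\tau^{-1/2}-C_1\exp(-\tau^{1/4})\,\psi\ .
\end{equation}
If the constant $C_1$ is large enough, then $\Phi\le0$ on the boundary of $\Omega$.
By (\ref{L}) and (\ref{super}), ${\cal L}\Phi>0$, so $\Phi$ has no interior maximum
at a regular point.

There are two ways to deal with singular points. If we take
$\alpha=|Qy_0|/\tau$, then $\Phi<0$ wherever $\nabla u=0$. If instead the event is
nondegenerate and $|X_0|=b$, then $\Omega$ excludes the origin and, by (c), contains
no singular point; we may then take $\alpha=e\cdot y_0/\tau$. In both cases
$\Phi(X_0)\le0$. Now $\psi(X_0)\le C$, and $e$ is arbitrary. In the original units
we have shown that, uniformly for $X\in{\cal T}_\rho$,
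\begin{align}
|\nabla_yu|&\le|Qy|/\tau+o(b/\tau) &&\mbox{for }|X|\le b\mbox{ and any }Q\ ,
\label{upper}\\
\nabla_yu&=y/\tau+o(b/\tau) &&\mbox{for }|X|=b\mbox{ and }Q=1\ .
\label{exact}
\end{align}

Until section III\,F we assume $Q=1$. With $\lambda(X)=\ln(1/|X|)$, we claim that
as $X\to0$
\begin{equation}
\nabla_yu=\frac{y}{2\lambda(X)}+o(|\nabla u|)\ ,\qquad
|\nabla u|\ge\frac{c\,|X|}{\lambda(X)}\ .
\label{key}
\end{equation}
Given $X$, choose $\rho$ so that $b=|X|$. Then $\tau=[2+o(1)]\lambda(X)$. If
$u(X)\ge-\rho^2$, then $|y|=[1+o(1)]b$ by (\ref{solid}), and (\ref{key}) follows
from (\ref{exact}). Otherwise $u(X)=-\rho'^2$ with $\rho'>\rho$, and $\rho'\to0$ as
$X\to0$. Since $b$ increases with $\rho$, the relations (\ref{tube}) hold at $X$
with $\rho'$ in place of $\rho$. They give $|\nabla u|\ge c\rho'$, while both
$|\nabla_yu|$ and $|X|/\lambda(X)$ are $o(\rho')$. So (\ref{key}) holds in this case
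too.

The first relation in (\ref{key}) confirms the tip speed found in section II. The
second, for mean-convex walls with $k=1$, is the bound of \cite{FHW}.

\subsection{Shape of the Tips}
Take points $X_i\to0$ and lengths $\ell_i$ such that $|\nabla u(X_i)|/\ell_i$ has a
finite positive limit, and put
\begin{equation}
U_i(Z)=\ell_i^{-2}\,[u(X_i+\ell_iZ)-u(X_i)]\ .
\end{equation}
By (\ref{M}), a subsequence converges locally in $C^1$ to a function $U$, and in
$C^2$ wherever $\nabla U\ne0$. The Lipschitz constant of the map
$X\mapsto y/2\lambda(X)$ tends to zero near the origin. Hence (\ref{key}) implies
that $\nabla_yU$ is a constant vector $a$. Using $(x,y)$ also for the components
of $Z$, we have
\begin{equation}
U=a\cdot y-f(x)\ .
\label{U}
\end{equation}

The space-time track of the limiting flow is the graph of $U$. The limit is
therefore neither empty nor a static plane, and by (a) it is a model of type
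$k'\le k$. Translating it in $y$ merely shifts it in time, and this shift
disappears on large scales. Its asymptotic cylinder is thus invariant under all
translations in $y$, which forces $k'=k$. By (a) again, $f$ depends only on the
distance $r$ from some point of $\mathbb R^{q+1}$. Equation (\ref{eom}) becomes
\begin{equation}
\frac{|a|^2f''}{|a|^2+f'^2}+\frac{qf'}{r}=1\ .
\end{equation}
If $a=0$, then $f'=r/q$ wherever $f'\ne0$. Since $\nabla U(0)\ne0$, continuity
gives $f'=r/q$ everywhere, which is the shrinking cylinder. If $a\ne0$, then
$f'=|a|\,\varphi(r/|a|)$, where
\begin{equation}
\varphi'=(1+\varphi^2)\left(1-\frac{q\varphi}{r}\right)\ ,\qquad\varphi(0)=0\ .
\label{bowl}
\end{equation}
This is the slope of the translating `bowl' solution \cite{AW}. It is unique,
because $\theta=\arctan\varphi$ obeys $\theta'=1-(q/r)\tan\theta$, whose right-hand
side decreases with $\theta$.

From (\ref{bowl}), $\varphi'(0)=1/(q+1)$, and $\varphi>0$ for $r>0$. The function
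$G=r\varphi'-\varphi$ vanishes at $r=0$ and satisfies
\begin{equation}
G'=\frac{2r\varphi\,\varphi'^2}{1+\varphi^2}-\frac{q(1+\varphi^2)}{r}\,G\ ,
\end{equation}
so it cannot become negative. Hence $\varphi/r$ is nondecreasing, and
\begin{equation}
\varphi'\ge\varphi/r\ge1/(q+1)\ .
\label{convex}
\end{equation}

The eigenvalues of $D^2f$ are therefore at least $1/(q+1)$ in every limit. Since
the points $X_i\ne0$ were arbitrary, we conclude that $D_x^2u\le-1/(q+2)$ in a
punctured neighborhood of the origin. Together with $|\nabla_xu(0,y)|\le M|y|$,
this shows that for small $y$ the function $u(\cdot,y)$ has a unique maximum
$\xi(y)$ near $x=0$, and that
\begin{equation}
|\xi(y)|\le C|y|\ ,\qquad |\nabla_xu(x,y)|\ge\frac{|x-\xi(y)|}{q+2}\ .
\label{trans}
\end{equation}

\subsection{The Amplitude}
In (\ref{coarea}) substitute $y=2\epsilon\Lambda\,a$ and $x=\xi(y)+\epsilon z$, and
write $|\nabla u|=\epsilon F_\epsilon(a,z)$. This gives
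\begin{equation}
W=\epsilon^{d+1}(2\Lambda)^k\int_{F_\epsilon<1}F_\epsilon\ d^ka\ d^{q+1}z\ .
\label{scaled}
\end{equation}
The condition $F_\epsilon<1$ implies $|a|\le C$ by (\ref{key}), and $|z|\le q+2$ by
(\ref{trans}). The integrand is thus bounded and has bounded support, uniformly in
$\epsilon$.

Fix $a\ne0$. At the point $(\xi(y),y)$ we have $\nabla_xu=0$ and
$\lambda=[1+o(1)]\Lambda$, so (\ref{key}) gives $\nabla_yu=\epsilon\,[a+o(1)]$.
Magnifying about this point by $1/\epsilon$ produces the bowl (\ref{U}), with this
value of $a$ and centered at $x=0$. The limit is the same along all subsequences,
so
\begin{equation}
F_\epsilon(a,z)\to F=|a|\left[1+\varphi^2(|z|/|a|)\right]^{1/2}\ .
\end{equation}
The set $F=1$ has measure zero, and dominated convergence applies to
(\ref{scaled}). Putting $|z|=|a|r$ and $w(r)=[1+\varphi^2(r)]^{1/2}$, we find
\begin{equation}
\int_{F<1}F\ d^ka\ d^{q+1}z
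=S_kS_{q+1}\int_0^\infty dr\ r^q\,w\int_0^{1/w}|a|^{d}\,d|a|
=\frac{S_kS_{q+1}}{d+1}\int_0^\infty\frac{r^q\,dr}{w^d}\ .
\end{equation}
This proves (\ref{main}) for $k\ge1$, with
\begin{equation}
A_k=2^k\,S_k\,S_{q+1}\int_0^\infty\frac{r^q\,dr}{[1+\varphi^2(r)]^{d/2}}\ .
\label{Ak}
\end{equation}
The integral converges by (\ref{convex}). It contains no reference to the initial
condition or to the size of the neck.

For the physical case $d=3$, $k=q=1$, we have
\begin{equation}
A_1=8\pi J\ ,\qquad J=\int_0^\infty\frac{r\,dr}{(1+\varphi^2)^{3/2}}\ .
\label{J}
\end{equation}
Independent cross-sections would give $\varphi=r$ and $J=1$. The true value is
appreciably larger, as elementary bounds show. The inverse function $r(\varphi)$
obeys $dr/d\varphi=E(r,\varphi)\equiv r/[(1+\varphi^2)(r-\varphi)]$, and $E$
decreases with $r$ for $r>\varphi$. Let $m=\varphi^2/(1+\varphi^2)$,
$r_-=(2-m)\varphi$ and $r_+=(2-m^2)\varphi$. Then
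\begin{equation}
\frac{dr_-}{d\varphi}-E(r_-,\varphi)=-2m(1-m)\ ,\qquad
\frac{dr_+}{d\varphi}-E(r_+,\varphi)=\frac{m\,(2-4m-m^2+4m^3)}{1+m}\ .
\end{equation}
The first expression is negative. The second is positive, since the cubic is at
least $2/27$ on $[0,1]$. All three functions vanish at $\varphi=0$, so
$r_-\le r\le r_+$. An integration by parts gives
$J=\frac34\int_0^1(r/\varphi)^2\,m\,(1-m)^{-1/2}\,dm$, and hence
\begin{equation}
1.48<\frac{52}{35}\le J\le\frac{2092}{1155}<1.82\ .
\label{Jbounds}
\end{equation}

\subsection{Degenerate Events}
Now let $Q\ne1$. Fix $B\ge1$ and choose $\rho$ so that $b=2B\epsilon\Lambda$. Then
$\tau=[2+o(1)]\Lambda$ and $b/\tau=O(\epsilon)$. Consider the set of $y$ with
$|y|\le B\epsilon\Lambda$ and $|Qy|\le\epsilon\Lambda/2$. Since $Q$ has a kernel,
this set contains at least $cB\Lambda^k$ points of a cubic lattice of spacing
$\epsilon$, with $c$ independent of $B$.

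For each such point let $X_y$ maximize $u$ on the corresponding cross-section of
${\cal T}_\rho$. There $\nabla_xu=0$, and (\ref{upper}) gives
$|\nabla u(X_y)|\le\epsilon/3$ for small $\epsilon$. Put $\sigma=\epsilon/4M$. The
open balls of radius $2\sigma$ about the points $X_y$ are disjoint, and
$|\nabla u|<\epsilon$ in each of them.

Each ball makes a definite contribution to (\ref{coarea}). By comparison with a
shrinking sphere, the wall needs a time of at least $\sigma^2/[2(d-1)]$ to reach
$X_y$ after it first comes within distance $\sigma$ of it. Hence
$|\nabla u|\ge\sigma/2d$ at some point within distance $\sigma$ of $X_y$. By
(\ref{M}), $|\nabla u|\ge\sigma/4d$ in a ball of radius $\sigma/4dM$ about that
point. The contribution is therefore at least $c\,\epsilon^{d+1}$, and in total
$W\ge cB\,\epsilon^{d+1}\Lambda^k$ for small $\epsilon$. Since $B$ is arbitrary,
\begin{equation}
V^{d+1}(\ln V)^{-k}\,W(V)\to\infty\qquad\mbox{for a degenerate event.}
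\label{deg}
\end{equation}
The form (\ref{main}) thus characterizes the nondegenerate events, and it is a lower
bound for all events.

\section{Samples and Ensembles}
\subsection{Generic Samples}
Call a flow {\em generic} if all its singular points are nondegenerate events. Any
smooth closed wall in $d=3$, and any mean-convex closed wall in higher dimensions,
produces a generic flow after an arbitrarily small $C^2$ perturbation. This is
proved in \cite{DHS}, which for $d=3$ relies on \cite{BK,CCMS}.

The events of a generic flow are isolated, and so finite in number. Away from them
the speed is bounded. Choose a window whose ends are not singular times. Let $N_k$
be the number of events of type $k$ in the window, and let $j$ be the largest type
that occurs. Summing (\ref{main}) over events gives the tail of the whole sample,
\begin{equation}
W(V)=\left[\frac{N_jA_j}{d+1}+o(1)\right]\frac{(\ln V)^j}{V^{d+1}}\ .
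\label{sample}
\end{equation}
In particular, the moments of $v$ of positive order are finite precisely for orders
below $d+1$. The moment of order $d+1$, cut off at $V$, grows as $(\ln V)^{j+1}$.

In $d=2$ every singularity is of type $0$ \cite{Grayson}. The power law
(\ref{bray}) is then exact for every sample in which a domain vanishes, with
$W\simeq(2\pi/3)N_0V^{-3}$. In $d=3$,
\begin{equation}
\lim_{V\to\infty}\frac{V^4\,W(V)}{\ln V}=2\pi J\,N_1\ ,
\label{three}
\end{equation}
and the pure power $W\simeq8\pi N_0V^{-4}$ survives only if there is no pinch.

Topology forces pinches to occur. By (c), each pinch raises the Euler
characteristic $\chi$ of the wall by $2$, while each vanishing domain lowers it by
$2$. Hence
\begin{equation}
N_1=N_0+\tfrac12\,[\chi(t_2)-\chi(t_1)]\ .
\label{euler}
\end{equation}
For a connected wall followed until it disappears, the last event is of type $0$,
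so $N_1$ is at least the initial genus. The limit (\ref{three}) is then at least
$2\pi J$ times the genus. Simulations of three-dimensional coarsening find a genus
of order one per scale volume \cite{KTV}, so pinches should be a typical feature of
the scaling regime.

\subsection{Random Initial Conditions}
Let $d\ge3$ and consider any ensemble of flows, generic or not. Any finite set of
events has disjoint neighborhoods. Equations (\ref{main}) and (\ref{deg}), together
with Fatou's lemma, therefore give
\begin{equation}
\liminf_{V\to\infty}\ \frac{V^{d+1}\,\langle W(V)\rangle}{(\ln V)^{d-2}}
\ \ge\ \frac{A_{d-2}}{d+1}\,\langle N_{d-2}\rangle\ .
\label{fatou}
\end{equation}

We apply this to an infinite system whose initial walls are the zeros of a smooth,
translation-invariant random field. We assume that, on any ball, the field has
positive probability of being arbitrarily $C^2$-close to any given smooth function.
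A gaussian field with a positive, rapidly decreasing power spectrum has this
property \cite{NS}. Disjoint walls evolve independently, so for a lower bound we
need only count closed walls.

Choose $t_*$ with $0\le t_1<t_*<t_2$. Let $\Sigma$ be a round $(d-2)$-sphere of
large radius $R_0$. The tube of radius $r$ about $\Sigma$ has a curvature within
$(d-2)/(R_0-r)$ of $1/r$. Tubes whose radii obey
\begin{equation}
\frac{dr}{dt}=-\frac1r\pm\frac{d-2}{R_0-r}\ ,\qquad r(0)=\sqrt{2t_*}\pm\delta\ ,
\end{equation}
are therefore outer and inner barriers for the flow. Their collapse times tend to
$t_*$ as $R_0\to\infty$ and $\delta\to0$. Fix $R_0$ and $\delta$ so that both times
lie inside the window.

Any wall sufficiently $C^2$-close to the tube of radius $\sqrt{2t_*}$ is then mean
convex. It still encloses $\Sigma$ at some time after $t_1$, and it has vanished
before $t_2$. In between, a loop linking $\Sigma$ becomes contractible in the
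exterior of the domain. White \cite{White13} has proved that, for a mean-convex
flow, this can happen only through a singularity $S^1\times\mathbb R^{d-2}$, that
is, an event of type $d-2$.

Such a wall is present in a fixed large box with positive probability. Its
contribution to the right-hand side of (\ref{fatou}) is therefore positive. By
translation invariance, the mean of $W$ per unit volume satisfies
\begin{equation}
\overline W(V)\ \ge\ c\,\frac{(\ln V)^{d-2}}{V^{d+1}}
\qquad\mbox{for all large }V\ ,
\label{random}
\end{equation}
in every time window. Normalizing by the mean wall area changes only the constant.
The pure power law (\ref{bray}) is thus false for this class of initial conditions,
in the sharp-interface limit, in every dimension $d\ge3$.

We expect equality in (\ref{fatou}) for natural ensembles. To prove it one would
have to exchange the limit $V\to\infty$ with the average, which requires control of
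rare, nearly degenerate events. We have not done this. If the exchange is allowed,
and $\dot n\sim L^{-(d+2)}$ is the rate of type-$(d-2)$ events per unit volume,
then (\ref{bray}) is replaced by
\begin{equation}
P_v(v)\simeq\frac{A_{d-2}\,\dot n}{\cal S}\,\frac{[\ln(vL)]^{d-2}}{v^{d+2}}
\sim\frac{[\ln(vL)]^{d-2}}{v\,(vL)^{d+1}}\ ,
\label{scalingform}
\end{equation}
where ${\cal S}\sim1/L$ is the wall area per unit volume.

\section{Vector Fields}
For an $n$-component order parameter the defects have dimension $d-n$, and the
nonconserved tail exponent predicted in \cite{Bray} is $d+3-n$. Suppose that an
extended defect moves by its mean curvature. If it lies in a flat subspace of
dimension $d-n+1$, it stays there and moves as a domain wall of that subspace.
Section III then applies with $d$ replaced by $d-n+1$, and allows up to $d-n-1$
flat directions. This leads us to conjecture, for curvature-driven defects with
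$n\le d-1$,
\begin{equation}
P_v(v)\sim\frac{[\ln(vL)]^{d-n-1}}{v\,(vL)^{d+2-n}}\ .
\label{conj}
\end{equation}
The conjecture reduces to (\ref{scalingform}) for $n=1$. For strings ($n=d-1$) the
logarithm is absent, in agreement with \cite{Bray,Maz99}.

\section{Conclusion}
We have calculated the high-velocity tail for curvature-driven domain walls without
a closure approximation. Each nondegenerate event of type $k$ contributes the
universal term (\ref{main}), and each degenerate event contributes more. For
generic samples this determines the tail exactly, through (\ref{sample}). For
random initial conditions it gives the lower bound (\ref{random}). In a generic
sample the exponent $d+2$ of \cite{Bray} is correct, but for $d\ge3$ pinches
multiply the power law by a logarithmic factor, and the amplitude counts pinches
rather than vanishing domains.

It is natural that the gaussian closure should miss this effect. The zeros of a
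generic smooth auxiliary field pinch off through a cone of finite angle. A real
neck closes in a cusp, and the slenderness of that cusp is the source of the
logarithm.

For walls of finite width $\xi_0$, we expect the sharp-interface results to
describe the range $1/L\ll v\ll1/\xi_0$. We have not estimated the $o(1)$ term in
(\ref{main}), and it may decay slowly. Since $A_0=32\pi$ and $A_1=8\pi J$ in $d=3$,
vanishing domains can remain important over a wide range of speeds. A test should
therefore look for a steady growth of $V^4W(V)$ with $\ln V$, and compare its
asymptotic slope with $2\pi JN_1$. Conserved dynamics, in which the wall velocity is
nonlocal, lies outside the present method.

\begin{thebibliography}{99}
\bibitem{Review} A. J. Bray, Adv. Phys. {\bf 43}, 357 (1994).
\bibitem{AC} S. M. Allen and J. W. Cahn, Acta Metall. {\bf 27}, 1085 (1979).
\bibitem{Maz97} G. F. Mazenko, Phys. Rev. Lett. {\bf 78}, 401 (1997).
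\bibitem{Bray} A. J. Bray, Phys. Rev. E {\bf 55}, 5297 (1997); cond-mat/9611209.
\bibitem{Maz99} G. F. Mazenko, Phys. Rev. E {\bf 59}, 1574 (1999).
\bibitem{QM} H. Qian and G. F. Mazenko, Phys. Rev. E {\bf 70}, 031104 (2004).
\bibitem{AV} S. B. Angenent and J. J. L. Vel\'azquez, J. Reine Angew. Math.
{\bf 482}, 15 (1997).
\bibitem{SX} A. Sun and J. Xue, {\em Mean curvature flows with cylindrical
singularities I: the normal forms and nondegeneracy}, arXiv:2210.00419 (2026
version).
\bibitem{SWX} A. Sun, Z. Wang and J. Xue, {\em Passing through nondegenerate
singularities in mean curvature flows}, arXiv:2501.16678.
\bibitem{BL} R. H. Bamler and Y. Lai, {\em Classification of ancient cylindrical
mean curvature flows and the Mean Convex Neighborhood Conjecture},
arXiv:2512.24524.
\bibitem{DHS} J. M. Daniels-Holgate, O. Hershkovits and G. Sz\'ekelyhidi,
{\em Generic mean curvature flow has finitely many singularities},
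arXiv:2610.12763.
\bibitem{FHW} H. Fang, Y. Han and Z. Wang, {\em Structure of singular sets for mean
convex mean curvature flows}, arXiv:2612.28123.
\bibitem{ACK} S. B. Angenent, M. C. Caputo and D. Knopf, J. Reine Angew. Math.
{\bf 672}, 39 (2012).
\bibitem{Ilm} T. Ilmanen, Mem. Amer. Math. Soc. {\bf 108}, no.~520 (1994);
B. White, Duke Math. J. {\bf 148}, 41 (2009).
\bibitem{CM16} T. H. Colding and W. P. Minicozzi II, Comm. Pure Appl. Math.
{\bf 69}, 2349 (2016).
\bibitem{HK} R. Haslhofer and B. Kleiner, Comm. Pure Appl. Math. {\bf 70}, 511
(2017).
\bibitem{INS} T. Ilmanen, A. Neves and F. Schulze, J. Differential Geom.
{\bf 111}, 39 (2019).
\bibitem{White97} B. White, J. Reine Angew. Math. {\bf 488}, 1 (1997).
\bibitem{CM18} T. H. Colding and W. P. Minicozzi II, Comm. Pure Appl. Math.
{\bf 71}, 814 (2018).
\bibitem{CM26} T. H. Colding and W. P. Minicozzi II, {\em Level set method; partial
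regularity in $\mathbb R^3$}, arXiv:2611.18988.
\bibitem{AW} S. J. Altschuler and L. F. Wu, Calc. Var. Partial Differential
Equations {\bf 2}, 101 (1994).
\bibitem{BK} R. H. Bamler and B. Kleiner, arXiv:2312.02106.
\bibitem{CCMS} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, Invent. Math.
{\bf 237}, 121 (2024); O. Chodosh, K. Choi and F. Schulze, arXiv:2302.08409.
\bibitem{Grayson} M. A. Grayson, J. Differential Geom. {\bf 26}, 285 (1987);
M. Gage and R. S. Hamilton, {\em ibid.} {\bf 23}, 69 (1986).
\bibitem{KTV} Y. Kwon, K. Thornton and P. W. Voorhees, EPL {\bf 86}, 46005 (2009).
\bibitem{NS} F. Nazarov and M. Sodin, J. Math. Phys. Anal. Geom. {\bf 12}, 205
(2016).
\bibitem{White13} B. White, Invent. Math. {\bf 191}, 501 (2013).
\end{thebibliography}
\end{document}
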